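# A short proof of the classification of branching quasi-processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dereich and Maiwald proved that, under a condition on the Green's function, the occupation measure identifies the branching quasi-processes of a branching Markov chain with the excessive measures of its mean matrix. We give a short, self-contained proof under the same hypotheses. A telescoping sum over subtrees expresses a branching quasi-process explicitly in terms of its occupation measure. This formula gives both uniqueness and existence.

## 1. Introduction

**Previous results.** Hunt [4] represented the excessive measures of a transient Markov chain as occupation measures of chains that may have an infinite past. These are now called quasi-processes, after Weil [12]. They include the intensity measure of Sznitman's random interlacements [11]; see [1]. For critical branching random walk on $\mathbb Z^d$, $d\ge5$, Zhu [13] constructed a branching analogue from the invariant tree of Le Gall and Lin [8]. Schapira [10, §2.4] gives a short account of that construction.

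The classification for general branching Markov chains is the main theorem of Dereich and Maiwald [2, Theorem 2.8]. Theirs is the only proof I know of. It has four stages:

1. a spine decomposition of a size-biased, two-coloured branching chain (§3);
2. a correspondence between branching quasi-processes and "decorable" quasi-processes of the $h$-transformed spine, which requires undoing the size bias (§4);
3. a correspondence between quasi-processes of the spine and excessive measures of the mean matrix, using one-sided Kuznetsov measures and the classification of ordinary quasi-processes (§5);
4. a proof of decorability (§7).

**What is new.** We prove the same theorem by a direct argument, which also gives a formula for the inverse map. For a function $F$ of a rooted tree $s$, put
$$\Delta F(s)=F(s)-\sum_{c}F(s_c),$$
where the $s_c$ are the subtrees of the children of the root. We show that the branching quasi-process $\Xi$ with occupation measure $\nu$ satisfies, for suitable $F$,
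$$\Xi(F)=\sum_x\nu(x)\,P^x(\Delta F),$$
where $P^x$ is the ordinary branching chain started at $x$. Uniqueness follows at once. For existence, we approximate $\nu$ by potentials, and the formula shows that the corresponding ordinary branching chains converge.

The proof uses no spine, change of measure, time reversal or theory of ordinary quasi-processes. Beyond basic measure theory, it quotes only Kolmogorov's extension theorem. It also shows that occupation measures are finite at every site. This is taken for granted in [2], but is not automatic (Remark 3).

**Borrowed ideas.** For finite trees, $\Delta F$ is the toll function from the theory of additive tree functionals [6, 9]. Approximation by potentials is classical, and our formula is a version of the energy functional of potential theory; see [3]. Gluing a measure along an exhaustion of the state space is familiar from [11]. Lemma 3(a) is the counterpart of the estimate in [2, Theorem 7.1]. What we need of these ideas is proved below.

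## 2. Setting and statement

The setting is that of [2]. We write $\Xi(F)$ for $\int F\,d\Xi$.

Let $S$ be countable. An individual at $x\in S$ has $k$ children with probability $d_x(k)$. Their locations are independent with law $p(x,\cdot)$. Put
$$m_x=\sum_k k\,d_x(k),\qquad Q(x,y)=m_x\,p(x,y),\qquad G=\sum_{n\ge0}Q^n .$$
As in [2], all entries of $G$ are assumed finite. Put also
$$\sigma_x=m_x^{-2}\sum_k k(k-1)\,d_x(k),$$
with $\sigma_x=0$ if $m_x=0$. This is $\bar m_x/m_x$ in the notation of [2]. A measure $\nu$ on $S$ is *excessive* if it is finite at every site and $\nu Q\le\nu$.

**Trees.** A *forest* is a set of individuals with distinct labels in $[0,1]$, each having a location in $S$ and at most one parent. There are no cycles, each individual has finitely many children, and each site carries finitely many individuals. An individual counts as its own ancestor and descendant.

A *tree* is a nonempty forest in which any two individuals have a common ancestor. It need not have a root. Let $\mathfrak T$ be the set of trees.

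Forests carry the usual point-process $\sigma$-field. To describe it, list the individuals at each site in order of their labels, together with their parents' labels. This identifies the forests with a Borel subset of a Polish space. The sets and maps below are Borel, being defined by countably many conditions on these lists.

For an individual $v$ of $t$, let $t_v$ be the tree of its descendants, rooted at $v$. For finite $K\subset S$, let $N_K(t)$ be the number of individuals located in $K$. Write $N_z=N_{\{z\}}$ and $\mathfrak T_K=\{t\in\mathfrak T:N_K(t)>0\}$.

The *$K$-entrance individuals* are those located in $K$ with no strict ancestor in $K$. Let $\eta_K(t)$ be the counting measure of their locations, and $\Pi_Kt$ the forest formed by their subtrees. Since $N_K(t)<\infty$, every individual located in $K$ belongs to $\Pi_Kt$.

**Quasi-processes.** Let $P^x$ be the law on $\mathfrak T$ of the branching chain started from one individual at $x$, with independent uniform labels. For a measure $\mu$ on $S$, put $P^\mu=\sum_x\mu(x)P^x$, which is a measure on single trees. For a finite counting measure $\eta=\sum_i\delta_{x_i}$, let $\mathbf P_\eta$ be the law of a forest of independent trees with laws $P^{x_i}$.

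A measure $\Xi$ on $\mathfrak T$ is a *branching quasi-process* if, for every finite $K\subset S$, we have $\Xi(\mathfrak T_K)<\infty$ and
$$\int_{\mathfrak T_K}f(\Pi_Kt)\,\Xi(dt)=\int_{\mathfrak T_K}\mathbf P_{\eta_K(t)}(f)\,\Xi(dt)\tag{1}$$
for all measurable $f\ge0$. It suffices to check this for $0\le f\le1$. The *occupation measure* of $\Xi$ is $\nu(z)=\Xi(N_z)$.

Each $P^x$ satisfies (1), by the usual branching property (cf. [5]). Indeed, in Ulam–Harris notation there are countably many possibilities for the finite set of entrance individuals and their locations. Each possibility is an event independent of the reproduction variables and labels of those individuals and their descendants. By linearity, $P^\mu$ is a branching quasi-process with occupation measure $\mu G$ whenever $\mu G$ is finite at every site.

**Test functions.** Let $A\subset S$ be finite and $t\in\mathfrak T_A$. The individuals located in $A$ have a most recent common ancestor $r$. Put $R_At=t_r$.

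A measurable function $F:\mathfrak T\to[0,\infty)$ is *$A$-local* if it vanishes off $\mathfrak T_A$ and $F=F\circ R_A$ on $\mathfrak T_A$. It is an *$A$-test function* if in addition $F\le N_A$. Both properties persist when $A$ is enlarged, since $R_AR_{A'}=R_A$ on $\mathfrak T_A$ for $A\subset A'$. A *test function* is an $A$-test function for some finite $A$.

**Theorem.** *Let $B\subset S$ be finite with $G(x,B)>0$ for all $x$. Let $h(x)$ be the mean number of $B$-entrance individuals under $P^x$. Suppose that every $\sigma_x$ is finite and that, for some $C<\infty$,*
$$\sum_{z\notin B}G(x,z)\,\sigma_z\,h(z)^2\le C\,h(x)\qquad(x\in S).\tag{2}$$
*Then taking the occupation measure is an isomorphism from the cone of all branching quasi-processes onto the cone of all excessive measures. The inverse $\nu\mapsto\Xi$ is determined by*
$$\Xi(F)=P^\nu(\Delta F)\qquad\text{for all test functions }F.\tag{3}$$

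The first assertion is [2, Theorem 2.8]. Formula (3) is the addition.

## 3. The formula

Hypothesis (2) is not used in this section. For finite $A\subset S$, put $J_A=\Delta(N_A^2)$.

**Lemma 1.**

(a) *If $F$ is $A$-local, then for every $t\in\mathfrak T$,*
$$F(t)=\sum_{v\in t}\Delta F(t_v),$$
*and only finitely many terms are nonzero.*

(b) *We have $J_A\ge0$, and $|\Delta F|\le J_A$ for every $A$-test function $F$.*

*Proof.* Call a rooted tree $s$ *idle* if $N_A(s)=0$, or if $N_A(s_c)=N_A(s)>0$ for some child $c$ of the root. In the second case $R_As=R_As_c$, and the subtrees of the other children miss $A$. So $\Delta F(s)=0$ whenever $s$ is idle and $F$ is $A$-local.

(a) We may assume $t\in\mathfrak T_A$. Let $r$ be the root of $R_At$. Let $U$ be the finite set of individuals on the paths from $r$ to the individuals located in $A$. If $v\notin U$, then either $t_v$ misses $A$ or $v$ is a strict ancestor of $r$. In both cases $t_v$ is idle. The sum over $v\in U$ telescopes to $F(t_r)=F(t)$, because the children outside $U$ have subtrees that miss $A$.

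(b) On idle trees both $\Delta F$ and $J_A$ vanish. Suppose $s$ is not idle, and let $n=N_A(s)$. The numbers $N_A(s_c)$ are at most $n-1$ and sum to at most $n$. Hence
$$J_A(s)\ge n^2-(n-1)n=n.$$
On the other hand, $F(s)$ and $\sum_cF(s_c)$ both lie in $[0,n]$. ∎

**Lemma 2.** *Let $\Xi$ be a branching quasi-process with occupation measure $\nu:S\to[0,\infty]$. Then $\nu Q\le\nu$, and for every finite $A$,*
$$\Xi(N_A^2)=P^\nu(J_A).\tag{4}$$
*If this quantity is finite, then (3) holds for all $A$-test functions.*

*Proof.* We use the convention $0\cdot\infty=0$. We claim that for every measurable $\Phi\ge0$ on rooted trees,
$$\int\sum_{v\in t}\Phi(t_v)\,\Xi(dt)=P^\nu(\Phi).\tag{5}$$

Fix $z\in S$, and let $f(t)$ be the sum of $\Phi(t_v)$ over the individuals $v$ located at $z$. In a branching chain, given the genealogy and locations up to generation $n$, the subtree of a generation-$n$ individual at $z$ has law $P^z$. Summing over $n$ gives
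$$\mathbf P_\eta(f)=\mathbf P_\eta(N_z)\,P^z(\Phi).$$
Both $f$ and $N_z$ are unchanged by $\Pi_{\{z\}}$ and vanish on trees that miss $z$. So (1) gives $\Xi(f)=\nu(z)P^z(\Phi)$. Summing over $z$ proves (5).

If $\Phi$ counts the children of the root located at $y$, then (5) gives $\nu Q(y)\le\nu(y)$. Taking $\Phi=J_A$ gives (4), by Lemma 1(a). Finally, suppose (4) is finite and $F$ is an $A$-test function. Apply (5) to the positive and negative parts of $\Delta F$. Both results are finite by Lemma 1(b), and subtracting them gives (3) by Lemma 1(a). ∎

## 4. Second moments

From now on, assume the hypotheses of the theorem.

**Lemma 3.** *For every finite $A\supset B$ there is $C_A<\infty$ such that:*

(a) *$P^x(N_A^2)\le C_A\,P^x(N_A)$ for all $x\in S$;*

(b) *$\Xi(N_A^2)\le C_A^2\,\Xi(\mathfrak T_A)<\infty$ for every branching quasi-process $\Xi$.*

*Proof.* (a) Put $\phi(x)=P^x(N_A)=G(x,A)$. Then $h\le\phi$ and $Q\phi\le\phi$. For $y\in A$, choose $n$ with $Q^n(y,B)>0$. We have
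$$G(x,y)\,Q^n(y,B)\le G(x,B)\le h(x)\max_{w\in B}G(w,B),$$
by $GQ^n\le G$ and by (1) for $P^x$. Since $A$ is finite, it follows that $\phi\le ah$ for some constant $a$.

Expanding the square in the definition of $J_A$ gives
$$J_A(s)\le 2N_A(s)\,\mathbf 1\{\text{the root is located in }A\}+\sum_{c\ne c'}N_A(s_c)N_A(s_{c'}).$$
Given the number of children, their subtrees are independent and identically distributed. Therefore
$$P^z(J_A)\le 2\phi(z)\mathbf 1_A(z)+\sigma_z\,(Q\phi(z))^2\le b\,\mathbf 1_A(z)+a^2\,\mathbf 1_{B^c}(z)\,\sigma_zh(z)^2,$$
where $b=\max_{z\in A}\bigl(2\phi(z)+\sigma_z\phi(z)^2\bigr)$. Now (4) for $P^x$, together with (2), gives
$$P^x(N_A^2)=\sum_zG(x,z)\,P^z(J_A)\le b\,\phi(x)+a^2C\,h(x)\le(b+a^2C)\,\phi(x).$$

(b) By Cauchy–Schwarz, $P^x(N_A)^2\le P^x(N_A^2)\,P^x(\mathfrak T_A)$. So (a) implies
$$P^x(N_A^2)\le C_A^2\,P^x(\mathfrak T_A).$$
Let $E$ be the set of forests in which exactly one component meets $A$. For $\eta=\sum_i\delta_{x_i}$, independence gives
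$$\mathbf P_\eta(N_A^2\mathbf 1_E)=\sum_iP^{x_i}(N_A^2)\prod_{j\ne i}P^{x_j}(N_A=0)\le C_A^2\,\mathbf P_\eta(E).$$
Hence, by (1), for every finite $K\supset A$,
$$\Xi\bigl(N_A^2\,\mathbf 1\{\Pi_K\in E\}\bigr)\le C_A^2\,\Xi(\Pi_K\in E)\le C_A^2\,\Xi(\mathfrak T_A).$$
If $t\in\mathfrak T_A$, then $\Pi_Kt\in E$ as soon as $K$ contains the location of the root of $R_At$. Let $K\uparrow S$ and apply Fatou's lemma. ∎

## 5. Proof of the theorem

Fix finite sets $B\subset A_1\subset A_2\subset\cdots$ with union $S$. Abbreviate $\mathfrak T_k=\mathfrak T_{A_k}$ and $R_k=R_{A_k}$. For a measure $\lambda$ on $\mathfrak T$, let $R_k\lambda$ be the image under $R_k$ of its restriction to $\mathfrak T_k$. Then $R_kR_{k+1}\lambda=R_k\lambda$.

We use Kolmogorov's extension theorem in the following form. Let $\lambda_k$ be finite measures on a standard Borel space, and let $\rho_k$ be measurable maps carrying $\lambda_{k+1}$ to $\lambda_k$. Then there is exactly one measure with marginals $\lambda_k$ on the set of sequences satisfying $x_k=\rho_k(x_{k+1})$ for all $k$. This is [7, Theorem 6.14], applied after normalisation to the joint laws of $(x_1,\dots,x_k)$.

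**Lemma 4.** *Let $\lambda_k$ be finite measures on $\mathfrak T$ with $R_k\lambda_{k+1}=\lambda_k$ for all $k$. Then there is exactly one measure $\Xi$ on $\mathfrak T$ with $R_k\Xi=\lambda_k$ for all $k$.*

*Proof.* The sets $D_1=\mathfrak T_1$ and $D_j=\mathfrak T_j\setminus\mathfrak T_{j-1}$, $j\ge2$, partition $\mathfrak T$. For $k\ge j$, the map $R_k$ sends $D_j$ into itself.

The map $t\mapsto(R_kt)_{k\ge j}$ identifies $D_j$ with the set of sequences $(t^{(k)})_{k\ge j}$ in $D_j$ satisfying $t^{(k)}=R_kt^{(k+1)}$. Its inverse takes the increasing union of the genealogies. Indeed, $t^{(k)}$ consists of all descendants of one individual of $t^{(k+1)}$, and it contains every individual of $t^{(k+1)}$ located in $A_k$. So the union $t$ is connected, has finitely many children per individual and finitely many individuals per site, and satisfies $R_kt=t^{(k)}$. The inverse is measurable, because the list at each site is eventually constant in $k$.

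By Kolmogorov's theorem, there is exactly one measure on $D_j$ whose image under $R_k$ is $\lambda_k|_{D_j}$ for all $k\ge j$. The sum of these measures over $j$ is the unique $\Xi$ required. ∎

The occupation measure is additive and positively homogeneous in $\Xi$. It remains to show that it is a bijection onto the excessive measures.

**The map is well defined and injective.** Let $\Xi$ be a branching quasi-process with occupation measure $\nu$. By Lemma 3(b), $\Xi(N_A^2)<\infty$ for every finite $A$, so $\nu$ is finite at every site. By Lemma 2, $\nu$ is excessive and (3) holds.

For measurable $E\subset\mathfrak T$, the indicator of $\{t\in\mathfrak T_k:R_kt\in E\}$ is an $A_k$-test function. Thus $\nu$ determines every $R_k\Xi$, and by Lemma 4 it determines $\Xi$.

**The map is surjective.** Let $\nu$ be excessive. Put
$$\nu_n(y)=\min\Bigl(\nu(y),\ n\sum_{x\in A_n}G(x,y)\Bigr),\qquad\mu_n=\nu_n-\nu_nQ.$$
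A minimum of two excessive measures is excessive, so $\mu_n\ge0$. Since $G(y,y)\ge1$, we have $\nu_n\uparrow\nu$. Also $GQ^m\to0$ entrywise as $m\to\infty$, so $\nu_nQ^m\to0$ and
$$\mu_nG=\lim_{m\to\infty}(\nu_n-\nu_nQ^m)=\nu_n.$$
Hence $\Xi_n=P^{\mu_n}$ is a branching quasi-process with occupation measure $\nu_n$.

Let $A\supset B$ be finite. By (4) and Lemma 3(a),
$$P^\nu(J_A)=\lim_nP^{\nu_n}(J_A)=\lim_n\Xi_n(N_A^2)\le C_A\,\nu(A)<\infty.$$
By (3) for $\Xi_n$ and Lemma 1(b), every $A$-test function $F$ satisfies
$$\bigl|\Xi_n(F)-P^\nu(\Delta F)\bigr|\le P^{\nu-\nu_n}(J_A)\longrightarrow0.$$
The bound does not depend on $F$. So for each $k$ the finite measures $R_k\Xi_n$ converge in total variation to a finite measure $\lambda_k$. The limits inherit the relation $R_k\lambda_{k+1}=\lambda_k$.

Let $\Xi$ be the measure given by Lemma 4. It is finite on every $\mathfrak T_K$ with $K$ finite, and
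$$\Xi(F)=\lim_n\Xi_n(F)=P^\nu(\Delta F)\qquad\text{for all bounded test functions }F.\tag{6}$$

For $0\le f\le1$, both integrands in (1), extended by zero off $\mathfrak T_K$, are bounded $K$-test functions, because $\Pi_KR_K=\Pi_K$. By (6), identity (1) passes from $\Xi_n$ to $\Xi$. So $\Xi$ is a branching quasi-process.

Finally, take $F=\min(N_z,M)$ in (6) and let $M\to\infty$. Use monotone convergence on the left and domination by $J_{B\cup\{z\}}$ on the right. Since $\Delta N_z$ is the indicator that the root is located at $z$, we obtain
$$\Xi(N_z)=P^\nu(\Delta N_z)=\nu(z).$$
Thus $\Xi$ has occupation measure $\nu$, and the theorem is proved. ∎

## 6. Remarks

**1. Consequences of the formula.** With $u(x)=P^x(F)$, formula (3) reads
$$\Xi(F)=\sum_x\nu(x)\,\bigl(u(x)-Qu(x)\bigr).$$
Taking $F=\mathbf 1_{\mathfrak T_A}$ expresses the capacity $\Xi(\mathfrak T_A)$ through ordinary hitting probabilities. Also, if $\Xi$ and $\Xi'$ have occupation measures $\nu$ and $\nu'$, then Lemma 1(b) gives, for all $A$-test functions $F$,
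$$|\Xi(F)-\Xi'(F)|\le\sum_x|\nu(x)-\nu'(x)|\,P^x(J_A).$$

**2. More general reproduction.** The hypotheses on $B$ and $\sigma$, condition (2), and the independence of siblings' locations were used only to prove Lemma 3(a). The conclusion therefore holds for every Galton–Watson process with countably many types and finite Green's function such that
$$\sup_{x:\,G(x,A_k)>0}\frac{P^x(N_{A_k}^2)}{P^x(N_{A_k})}<\infty\qquad\text{for each }k,$$
along some sequence of finite sets $A_k\uparrow S$.

**3. Finiteness of the occupation measure needs a hypothesis.** Let $S=\{0,1,2,\dots\}$, and let an individual at $n$ have exactly $n$ children, all at $0$. Then $G$ is finite and $G(x,0)>0$ for all $x$. The finite measure $\Xi=\sum_{n\ge1}n^{-2}P^n$ is a branching quasi-process, but
$$\Xi(N_0)=\sum_{n\ge1}\frac1n=\infty.$$
So the finiteness asserted in [2, Theorem 4.3] does not follow from the definition alone. Under the hypotheses of the main theorem, Lemma 3(b) supplies it.
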